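\documentclass[a4paper,12pt]{report}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\vn}{\circledast}
\newcommand{\cn}{\boxplus}
\newcommand{\E}{\mathbb{E}}

\title{The Price of Universality under Belief Propagation:\\[6pt]
\large From Extremality to a Converse for Robust Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Abstract}

This work is about the cost of making a low complexity code robust. A low-density parity-check (LDPC) ensemble built for the binary erasure channel alone can operate at a gap $\varepsilon$ to capacity with $O(\log(1/\varepsilon))$ edges per bit, and it reaches any fixed error level in $O(1/\varepsilon)$ decoding iterations. Spatial coupling yields ensembles that serve all symmetric channels of a given capacity, but it needs long chains and many iterations. It is natural to ask whether a better design could avoid this overhead.

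We prove that the overhead is unavoidable for standard irregular ensembles and for randomly coupled ensembles of any shape. It appears as soon as two channels must be served. Its cause is an extremality property: one polar transform separates the erasure channel strictly more than it separates any other channel of the same capacity.

The price in iterations--- An ensemble that works within $\varepsilon$ of capacity on one non-erasure channel needs $\Omega(1/\varepsilon^2)$ iterations to remove even half of the erasures on the erasure channel of the same capacity. This holds whatever the degrees and the coupling pattern.

The price in structure--- If an ensemble with $L$ coupled sections works on both channels, it has $\exp(\Omega(1/(L\varepsilon)))$ edges per bit. Without coupling, robustness thus raises the density from logarithmic to exponential in $1/\varepsilon$. A bound of the same form holds for the largest degree when the two channels are the binary symmetric channel and any other channel, such as the Gaussian one.

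The orders are exact--- An explicit uncoupled ensemble with degrees $\exp(O(1/\varepsilon))$ decodes all symmetric channels of the given capacity in $O(1/\varepsilon^2)$ iterations.

\vskip0.5cm
\noindent\textbf{Key words:} Universal codes, compound channels, extremal channels, information combining, polar transform, LDPC codes, spatial coupling, belief propagation, complexity.

\chapter*{Résumé}

Nous déterminons le coût de l'universalité pour les ensembles LDPC irréguliers, couplés aléatoirement ou non, sous décodage par propagation de croyances. Pour approcher la capacité à $\varepsilon$ près à la fois sur le canal à effacement et sur un autre canal de même capacité, il faut au moins de l'ordre de $1/\varepsilon^2$ itérations. Sans couplage, il faut aussi un nombre d'arêtes par bit exponentiel en $1/\varepsilon$. Un ensemble explicite atteint ces deux ordres de grandeur.

\vskip0.5cm
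\noindent\textbf{Mots clefs:} Codes universels, canaux extrémaux, codes LDPC, couplage spatial.

\tableofcontents

\chapter{Introduction}

Polar codes \cite{Arikan} achieve capacity with low complexity, but their design depends on the channel. Alsan's thesis \cite{Alsan} examines them from two sides. The first is the extremality of the binary erasure channel (BEC) and the binary symmetric channel (BSC) under the polar transform. The second is robustness to uncertainty about the channel, and one conclusion there is that universality can be bought with additional decoding effort. That is an achievability statement. Here we ask for a converse: must robustness cost anything, and how much?

We answer this for LDPC ensembles under belief propagation (BP), whose two local operations are the two halves of the polar transform. The two sides of the thesis turn out to be linked, since extremality is what forces the cost. We let the decoder know the channel and ask only that the code be the same. This makes the converse stronger.

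\section{Earlier Work}

For a single channel, Sason and Urbanke \cite{SU} showed that a gap $\varepsilon$ requires $\Omega(\log(1/\varepsilon))$ edges per bit. On the BEC this order is attained under BP \cite{LMSS,Shok}. The erasure recursion is linear in the erasure probability, so a design margin of order $\varepsilon$ makes it contract by a factor $1-\Omega(\varepsilon)$ in each iteration. Khandekar and McEliece \cite{KM} conjectured that about $1/\varepsilon$ iterations, each of cost $\log(1/\varepsilon)$ per bit, is the behavior on typical channels. Sason and Wiechman \cite{SW} proved an $\Omega(1/\varepsilon)$ iteration bound on the BEC for ensembles with a positive fraction of degree-two bits.

For classes of channels, Hassani, Korada and Urbanke \cite{HKU} showed that polar codes lose rate under successive cancellation. Kudekar, Richardson and Urbanke \cite{KRU} proved that spatially coupled LDPC ensembles are universal under BP. For uncoupled ensembles, Sanaei, Ramezani and Ardakani \cite{SRA} searched numerically for universal designs. Sason and Shuval \cite{SS} derived a necessary condition for universality and bounds on the achievable fraction of capacity. Liu and Urbanke \cite{LU} used the stability condition to show that many capacity achieving sequences for the BEC are not universal.

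Stability says nothing about ensembles without degree-two bits. We know of no earlier bound showing that universal ensembles need more iterations, in order of magnitude, than channel specific ones, or that uncoupled ones need exponential density. The bounds below place no condition on the degree distributions.

\section{Channels and the Two Transforms}

A binary memoryless symmetric channel, or \emph{channel} for short, is identified with the law $a$ of its log-likelihood ratio $\xi$ given the input $0$. The useless and perfect channels are $\Delta_0$ and $\Delta_\infty$, and $\mathrm{BEC}(e)=e\Delta_0+(1-e)\Delta_\infty$. Every channel is a mixture of BSCs.

We write $a\vn b$ for the plus transform (the variable node operation) and $a\cn b$ for the minus transform (the check node operation). Both are bilinear, commutative and associative, with units $\Delta_0$ and $\Delta_\infty$ respectively. Let $H(a)$ be one minus the capacity in bits, and put
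\[
m_k(a)=\int\tanh^{2k}(\xi/2)\,da,\qquad
Z(a)=\int\frac{da}{\cosh(\xi/2)},\qquad
\gamma_k=\frac1{2k(2k-1)\ln2}.
\]
Sums over $k$ run over $k\ge1$, and $\sum_k\gamma_k=1$. The functionals $H$, $m_k$ and $Z$ are linear. We write $a\succeq b$ if $b$ is degraded with respect to $a$.

We use the following standard facts; see \cite[Ch.~4]{RU}, \cite[Sec.~II]{KYMP} and \cite[Sec.~II]{KRU}.
\begin{itemize}
\item[(F1)] $H(a)=1-\sum_k\gamma_km_k(a)$ and $m_k(a\cn b)=m_k(a)m_k(b)$.
\item[(F2)] $H(a\vn b)+H(a\cn b)=H(a)+H(b)$.
\item[(F3)] Mixtures and both transforms preserve $\succeq$, and $a\vn b\succeq a\succeq a\cn b$. If $a\succeq b$, then $m_k(a)\ge m_k(b)$ for all $k$.
\item[(F4)] The set of channels is compact in the metric $\sum_k\gamma_k|m_k(a)-m_k(b)|$, and both transforms are continuous.
\item[(F5)] $Z(a\vn b)=Z(a)Z(b)$, $Z(a\cn b)\le Z(a)+Z(b)$, and $Z^2\le H\le Z$.
\item[(F6)] For a given $H(a)$, the BSC minimizes $H(a\cn a)$ (Mrs.\ Gerber's lemma \cite{WZ}).
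\end{itemize}
By (F1) and (F2), the information that $b$ adds to $a$ has three expressions:
\begin{equation}\label{eq:J}
\begin{split}
J(a,b)&:=H(a)-H(a\vn b)=H(a\cn b)-H(b)\\
&\phantom{:}=\sum_k\gamma_k\bigl(1-m_k(a)\bigr)m_k(b).
\end{split}
\end{equation}

For a channel $W$ with $H(W)=h$, define the \emph{extremality gap}
\begin{equation}\label{eq:delta}
\delta(W):=H(W\vn W)-h^2=\sum_k\gamma_k\bigl(m_k(W)-(1-h)\bigr)^2 .
\end{equation}
The second form follows from \eqref{eq:J}. This is the amount by which one polar transform of $W$ falls short of that of $\mathrm{BEC}(h)$. It vanishes exactly when $m_k(W)$ does not depend on $k$, that is, when $W$ is a BEC. Note also that
\begin{equation}\label{eq:JWW}
0\le J(W,W)=h(1-h)-\delta(W).
\end{equation}

\section{Ensembles}

\begin{definition}
An \emph{ensemble with $L$ sections} consists of
\begin{itemize}
\item a random vector $d=(d_1,\dots,d_L)$ of nonnegative integers, with finite support and $\Lambda_p:=\E d_p>0$;
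\item nonconstant polynomials $\rho_p(z)=\sum_{j\ge1}\rho_{p,j}z^{j-1}$ with $\rho_{p,j}\ge0$ and $\rho_p(1)=1$, for $p=1,\dots,L$.
\end{itemize}
A bit of type $d$ has $d_p$ sockets in section $p$. Each check lies in one section, and a fraction $\rho_{p,j}$ of the check sockets of section $p$ belong to checks of degree $j$. Within each section, the sockets are matched uniformly at random. All bits are transmitted.
\end{definition}

The case $L=1$ is the \emph{standard} irregular ensemble. The coupled ensembles of \cite{KRU,KYMP} are obtained by taking one section for each check position. The definition also allows any coupling geometry, unequal section sizes, and degrees that vary with position. Termination by known bits only changes the $\rho_p$.

Per bit, there are $\Lambda=\sum_p\Lambda_p$ edges, and $n_{p,j}=\Lambda_p\rho_{p,j}/j$ checks of degree $j$ in section $p$. Put
\[
r=\sum_{p,j}n_{p,j}=\sum_p\Lambda_p\int_0^1\rho_p,\qquad
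n_1=\sum_pn_{p,1}=\sum_p\Lambda_p\rho_p(0).
\]
The design rate is $1-r$.

For a vector of channels $y=(y_1,\dots,y_L)$, let $y^d$ be the $\vn$-product of $d_p$ copies of $y_p$ for each $p$. Let $1_p$ be the $p$th unit vector, and define
\begin{gather*}
\rho_p(a)=\sum_j\rho_{p,j}\,a^{\cn(j-1)},\qquad
X^W_p(y)=\frac1{\Lambda_p}\E\bigl[d_p\,W\vn y^{d-1_p}\bigr],\\
P_W(y)=\E\,H(W\vn y^d).
\end{gather*}
As the block length grows, BP over $W$ is described by density evolution \cite{RU}:
\[
x^0_p=\Delta_0,\qquad x^1_p=W,\qquad y^\ell_p=\rho_p(x^\ell_p),\qquad
x^{\ell+1}_p=X^W_p(y^\ell)\quad(\ell\ge1).
\]
By (F3), $x_p^{\ell+1}\succeq x_p^\ell$. The number $P_W(y^\ell)$ is the entropy left in a bit after $\ell$ iterations. On the BEC it is the bit erasure probability.

\begin{definition}
An ensemble is \emph{$\varepsilon$-good} for $W$ if $r\le H(W)+\varepsilon$ and $\lim_\ell P_W(y^\ell)\le\varepsilon$.
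\end{definition}

Thus the rate is within $\varepsilon$ of capacity, and BP nearly succeeds if it is given unlimited time.

\section{Main Results}

Throughout, $h\in(0,1)$ is fixed.

\begin{theorem}\label{thm:bec}
Let $W$ be a channel other than the BEC with $H(W)=h$. Let $\delta=\delta(W)$ and $0<\varepsilon\le h/2$. Suppose an ensemble with $L$ sections is $\varepsilon$-good for $W$.
\begin{itemize}
\item[(a)] On $\mathrm{BEC}(h)$, its bit erasure probability after $\ell\ge1$ iterations is at least
\[
h\Bigl(1-\frac{6\varepsilon\sqrt\ell}{\delta}\Bigr).
\]
In particular, reaching $h/2$ takes at least $\delta^2/(144\,\varepsilon^2)$ iterations.
\item[(b)] If it is also $\varepsilon$-good for $\mathrm{BEC}(h)$, its number of edges per bit satisfies
\[
\Lambda\ \ge\ \frac h8\;2^{\,\delta^2/(512\,hL\varepsilon)} .
\]
\end{itemize}
\end{theorem}

On a tree, $\ell$ iterations of BP compute the exact posterior given the neighborhood they explore. Part (a) therefore applies to every message passing decoder on the same graph.

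The second theorem covers pairs such as the BSC and the binary input Gaussian channel.

\begin{theorem}\label{thm:bsc}
Let $V$ be the BSC with $H(V)=h$, and let $W\ne V$ have $H(W)=h$. There are $c,\varepsilon_0>0$, depending only on $W$, with the following property. If $\varepsilon\le\varepsilon_0$ and an ensemble with $L$ sections and largest node degree $D$ is $\varepsilon$-good for both $V$ and $W$, then
\[
L\ln D\ge c/\varepsilon .
\]
\end{theorem}

The third theorem is included to show that these converses have the right order.

\begin{theorem}\label{thm:direct}
There is $C=C(h)$ such that, for each $\varepsilon\in(0,1-h)$, an explicit standard ensemble has the following properties. Its degrees lie between $3$ and $e^{C/\varepsilon}$, and $r\le h+\varepsilon$. For every channel $W$ with $H(W)\le h$ and every integer $i\ge0$,
\[
P_W(y^\ell)\le2^{-2^i}\qquad\text{when }\ell\ge C/\varepsilon^2+i .
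\]
\end{theorem}

Theorems \ref{thm:bec} and \ref{thm:direct} together give the price of universality.

\begin{corollary}
Consider the ensembles that are $\varepsilon$-good for all channels of capacity $1-h$, and let $\varepsilon\to0$. The least number of iterations that brings the bit entropy down to $\varepsilon$ on all these channels is $\Theta(1/\varepsilon^2)$. Among standard ensembles, the least number of edges per bit is $\exp(\Theta(1/\varepsilon))$. Both orders stay the same if only the BEC and one other channel of that capacity have to be served.
\end{corollary}

\section{Outline}

Chapter \ref{ch:pot} introduces a potential that is at least $-\varepsilon$ along the decoding path of either channel, and at most $\varepsilon$ everywhere. In Chapters \ref{ch:bec} and \ref{ch:bsc} we evaluate the potential of one channel at or near the decoding path of the other. By extremality, the exchange raises the potential in proportion to the part of the graph that is currently being decoded. That part must therefore be an $O(\varepsilon)$ fraction at all times, and the lower bounds follow. Chapter \ref{ch:direct} gives the matching construction.

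\chapter{A Potential for Comparing Channels}\label{ch:pot}

The functional below is a form of the replica symmetric entropy \cite{Montanari}. Kumar, Young, Macris and Pfister \cite{KYMP} used it to prove threshold saturation, and the idea that its extremizers are fixed points comes from there. We express it through the check messages $y$. This lets us evaluate it at messages that no check node could have produced, a freedom needed in Chapter \ref{ch:bec}.

\section{Definition}

Each $\rho_p$ is convex and strictly increasing on $[0,1]$. Extend its inverse by $\rho_p^{-1}(u)=0$ for $u\le\rho_p(0)$. Define
\begin{gather*}
q_p(u)=\int_u^1\bigl(1-\rho_p^{-1}(v)\bigr)dv,\qquad
Q(y)=\sum_p\Lambda_p\sum_k\gamma_k\,q_p\bigl(m_k(y_p)\bigr),\\
U_W(y)=P_W(y)-Q(y).
\end{gather*}
Note that $Q\ge0$ and that $Q$ does not depend on the channel. A change of variable gives
\begin{equation}\label{eq:q}
q_p\bigl(\rho_p(1-e)\bigr)=\int_0^ev\,\rho_p'(1-v)\,dv .
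\end{equation}

Let $y$ depend polynomially on a real parameter, and let a dot denote the derivative. The measure $\dot y_p$ has mass zero, so the product rule and \eqref{eq:J} give
\begin{equation}\label{eq:dP}
\dot P_W=\sum_p\Lambda_pH\bigl(X_p^W(y)\vn\dot y_p\bigr)
=-\sum_{p,k}\Lambda_p\gamma_k\bigl(1-m_k(X^W_p(y))\bigr)m_k(\dot y_p).
\end{equation}
Each $q_p$ has a continuous bounded derivative, so $Q$ may be differentiated term by term. Hence
\begin{equation}\label{eq:dU}
\dot U_W=\sum_{p,k}\Lambda_p\gamma_k
\Bigl[m_k\bigl(X^W_p(y)\bigr)-\rho_p^{-1}\bigl(m_k(y_p)\bigr)\Bigr]m_k(\dot y_p).
\end{equation}

\section{An Upper Bound Everywhere}

\begin{lemma}\label{lem:upper}
If $H(W)=h$ and the ensemble is $\varepsilon$-good for $W$, then $U_W(y)\le\varepsilon$ for every vector of channels $y$.
\end{lemma}

\begin{proof}
By (F4), $U_W$ has a maximizer $y^*$. Put $x^*_p=X^W_p(y^*)$, and move from $y^*$ along the segment toward $(\rho_p(x^*_p))_p$. By \eqref{eq:dU}, the initial derivative is a sum, with positive weights, of the terms
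\[
\bigl(m-\rho_p^{-1}(u)\bigr)\bigl(\rho_p(m)-u\bigr),\qquad m=m_k(x_p^*),\quad u=m_k(y^*_p).
\]
Here $m\ge m_k(W)>0$. Each term is therefore nonnegative, and it vanishes only if $u=\rho_p(m)$. The derivative at a maximizer cannot be positive, so $y_p^*=\rho_p(x^*_p)$ for all $p$.

Thus $(x^*,y^*)$ is a fixed point of density evolution. Since $x_p^*\succeq W=x_p^1$, induction gives $y_p^*\succeq y_p^\ell$ for all $\ell$. Consequently
\[
U_W(y^*)\le P_W(y^*)\le\lim_\ell P_W(y^\ell)\le\varepsilon .\qedhere
\]
\end{proof}

\section{A Lower Bound along the Decoding Path}

The \emph{decoding path} of $W$ interpolates density evolution. For $t=\ell+\theta$ with $\theta\in[0,1]$, put
\[
x_p(t)=(1-\theta)x_p^\ell+\theta x_p^{\ell+1},\qquad y_p(t)=\rho_p(x_p(t)).
\]
By (F3),
\begin{equation}\label{eq:order}
X^W_p(y(t))\succeq x_p^{\ell+1}\succeq x_p(t)\succeq x_p^\ell .
\end{equation}

\begin{lemma}\label{lem:lower}
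If $H(W)=h$ and $r\le h+\varepsilon$, then $U_W(y(t))$ is nondecreasing along the decoding path of $W$. Moreover,
\[
P_W(y(0))\ge h(1-n_1),\qquad U_W(y(0))\ge-\varepsilon+(1-h)n_1 .
\]
\end{lemma}

\begin{proof}
On the path, $\rho_p^{-1}(m_k(y_p(t)))=m_k(x_p(t))$. By \eqref{eq:order}, both factors in each term of \eqref{eq:dU} are nonnegative.

The channel $y_p(0)$ is perfect with probability $\rho_p(0)$ and useless otherwise. The union bound gives $P_W(y(0))\ge h(1-n_1)$. Integrating \eqref{eq:q} by parts at $e=1$ gives $Q(y(0))=r-n_1$. Subtracting proves the last claim.
\end{proof}

Combining the two lemmas, an ensemble that is $\varepsilon$-good for some channel of entropy $h$ has few checks of degree one:
\begin{equation}\label{eq:n1}
n_1\le\frac{2\varepsilon}{1-h}.
\end{equation}

\chapter{Extremality of the BEC and the Price of Robustness}\label{ch:bec}

In this chapter the hypotheses of Theorem \ref{thm:bec} are in force, and $x(t),y(t)$ is the decoding path of $\mathrm{BEC}(h)$. All messages on this path are erasure channels:
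\[
x_p(t)=\mathrm{BEC}(e_p(t)),\qquad y_p(t)=\mathrm{BEC}(1-u_p(t)),\qquad u_p=\rho_p(1-e_p).
\]
The functions $e_p$ are continuous and nonincreasing, and $e_p(0)=1$.

For erasure messages, $P_W(y)$ depends on $W$ only through $H(W)$. So $W$ and $\mathrm{BEC}(h)$ give the same values of $P$, $Q$ and $U$ on this path. We denote them by $P(t)$, $Q(t)$ and $U(t)$. Lemma \ref{lem:lower} for the BEC and Lemma \ref{lem:upper} for $W$ give
\begin{equation}\label{eq:window}
-\varepsilon\le U(t)\le\varepsilon .
\end{equation}

\section{The Decoding Front Is Thin}

Define the size of the decoding front by
\begin{equation}\label{eq:N}
N(t)=\sum_p\Lambda_p\,e_p^2\,\rho_p'(1-e_p)
=\sum_p\sum_{j\ge2}n_{p,j}\,j(j-1)\,e_p^2(1-e_p)^{j-2}.
\end{equation}
This is twice the number of checks per bit with exactly two erased incoming messages.

\begin{proposition}\label{prop:front}
For all $t\ge0$, $\;N(t)\le4h^2\varepsilon/\delta^2$.
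\end{proposition}

\begin{proof}
Fix $t$, and abbreviate $g_p=\rho_p'(1-e_p)$ and $w_k=m_k(W)$. We replace some of the erased check messages by copies of $W$:
\[
\tilde y_p=y_p+\beta_p(W-\Delta_0),\qquad \beta_p=\frac\delta h\,e_pg_p .
\]
By \eqref{eq:JWW} and the convexity of $\rho_p$, we have $\beta_p\le e_pg_p\le1-u_p$. Hence $\tilde y_p$ is a channel. We bound the changes in $P_W$ and in $Q$ separately.

\emph{The change in $P_W$.} Let $f(\theta)=P_W(y+\theta(\tilde y-y))$ for $\theta\in[0,1]$. Its second derivative is a nonnegative combination of terms
\[
H\bigl(z\vn(W-\Delta_0)\vn(W-\Delta_0)\bigr)
=\sum_k\gamma_k\bigl(m_k(z\vn W)-m_k(z)\bigr)w_k ,
\]
where $z$ is a channel. The equality follows from \eqref{eq:J}, and the right side is nonnegative by (F3). So $f$ is convex, and $f(1)-f(0)\ge f'(0)$.

Since $y$ consists of erasure channels, $X_p^W(y)=\lambda_pW+(1-\lambda_p)\Delta_\infty$ for a number $\lambda_p$ that does not depend on $W$. Relation \eqref{eq:order} for the BEC gives $h\lambda_p\le e_p$. By \eqref{eq:dP} and \eqref{eq:JWW},
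\begin{equation}\label{eq:gainP}
P_W(\tilde y)-P_W(y)\ge-\sum_p\Lambda_p\beta_p\lambda_pJ(W,W)
\ge-\sum_p\Lambda_p\beta_pe_p\Bigl(1-h-\frac\delta h\Bigr).
\end{equation}

\emph{The change in $Q$.} Sections with $g_p=0$ have $\beta_p=0$ and are omitted from the sums. In the others, convexity gives
\[
\rho_p^{-1}(v)\le1-e_p+(v-u_p)/g_p\qquad\text{for }u_p\le v\le1 .
\]
Since $m_k(\tilde y_p)=u_p+\beta_pw_k$, it follows that
\[
q_p(u_p)-q_p\bigl(m_k(\tilde y_p)\bigr)\ge e_p\beta_pw_k-\frac{\beta_p^2w_k^2}{2g_p}.
\]
Using $\sum_k\gamma_kw_k=1-h$ and $w_k\le1$, we get
\begin{equation}\label{eq:gainQ}
Q(y)-Q(\tilde y)\ge\sum_p\Lambda_p\Bigl(\beta_pe_p(1-h)-\frac{\beta_p^2}{2g_p}\Bigr).
\end{equation}

When \eqref{eq:gainP} and \eqref{eq:gainQ} are added, the terms in $1-h$ cancel and the extremality gap remains:
\[
U_W(\tilde y)-U(t)\ge\sum_p\Lambda_p\Bigl(\frac\delta h\beta_pe_p-\frac{\beta_p^2}{2g_p}\Bigr)
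=\frac{\delta^2}{2h^2}N(t).
\]
By Lemma \ref{lem:upper} and \eqref{eq:window}, the left side is at most $2\varepsilon$.
\end{proof}

\section{The Number of Iterations}

Each iteration uses up a part of the gap to capacity that is quadratic in its step. This is also the principle behind the $\Omega(1/\varepsilon)$ bound of \cite{SW}. The thin front supplies a second factor $1/\varepsilon$.

\begin{proof}[Proof of Theorem \ref{thm:bec}(a)]
Consider the step from time $i$ to time $i+1$. Write $e_p'=e_p(i+1)$, and let
\[
G_p(v)=\rho_p'(1-e_p'-v)\qquad\text{for }0\le v\le e_p(i)-e_p' .
\]
Integrals without limits are over this range. Put
\[
D_i=\sum_p\Lambda_p\int v\,G_p(v)\,dv .
\]
By \eqref{eq:order}, the bracket in \eqref{eq:dU} is at least $e_p(t)-e_p'$ during the step. Therefore
\begin{equation}\label{eq:diss}
U(i+1)-U(i)\ge D_i,
\end{equation}
and \eqref{eq:window} gives $\sum_iD_i\le2\varepsilon$.

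The function $G_p$ is nonnegative and nonincreasing, so
\[
\Bigl(\int G_p\Bigr)^2=2\int G_p(v)\int_0^vG_p(v')\,dv'\,dv\le2G_p(0)\int v\,G_p(v)\,dv .
\]
Together with \eqref{eq:q} and the Cauchy--Schwarz inequality, this gives
\[
Q(i)-Q(i+1)=\sum_p\Lambda_p\int(e_p'+v)G_p(v)\,dv\le D_i+\sqrt{2N(i+1)D_i}.
\]
Since $P=U+Q$, inequality \eqref{eq:diss} yields $P(i)-P(i+1)\le\sqrt{2N(i+1)D_i}$. Sum over $0\le i<\ell$, and apply Proposition \ref{prop:front} and Cauchy--Schwarz:
\[
P(0)-P(\ell)\le\sqrt{2\cdot\frac{4h^2\varepsilon}{\delta^2}\cdot\ell\cdot2\varepsilon}
=\frac{4h\varepsilon\sqrt\ell}{\delta}.
\]
Finally, Lemma \ref{lem:lower}, \eqref{eq:n1} and $\delta\le1-h$ give $P(0)\ge h(1-2\varepsilon/\delta)$. The claim follows because $2+4\sqrt\ell\le6\sqrt\ell$.
\end{proof}

\section{The Number of Edges}

Checks of comparable degree in the same section reach the front together. A thin front therefore forces the checks to spread over many sections, or over many scales of degree.

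\begin{proof}[Proof of Theorem \ref{thm:bec}(b)]
For integers $b\ge0$, let $\nu_{p,b}$ be the sum of $n_{p,j}$ over $2^b\le j<2^{b+1}$. We claim that
\begin{equation}\label{eq:octave}
\nu_{p,b}\le\nu:=\frac{128h^2\varepsilon}{\delta^2}\qquad\text{for all }p,b .
\end{equation}
For $b=0$ this follows from \eqref{eq:n1} and $\delta\le h(1-h)$.

Let $b\ge1$ and $e=2^{-b}$. For $2^b\le j<2^{b+1}$,
\begin{equation}\label{eq:32}
j(j-1)e^2(1-e)^{j-2}\ge\tfrac12(1-e)^{2/e}\ge\tfrac1{32}.
\end{equation}
If $e_p(t)=e$ for some $t$, then \eqref{eq:N} and Proposition \ref{prop:front} give $\nu_{p,b}\le32N(t)\le\nu$.

Otherwise $e_p(t)>e$ for all $t$, by continuity. Evaluating \eqref{eq:q} shows that
\[
Q(t)=\sum_{p',j}n_{p',j}\Pr\bigl\{\mathrm{Bin}(j,e_{p'}(t))\ge2\bigr\},
\]
which is at least $\nu_{p,b}/64$ by \eqref{eq:32}. The ensemble is $\varepsilon$-good for the BEC, so $\lim_tQ(t)=\lim_t(P(t)-U(t))\le2\varepsilon$. Hence $\nu_{p,b}\le128\varepsilon\le\nu$, and \eqref{eq:octave} is proved.

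The proof of Lemma \ref{lem:lower} shows that $h-r\le U(0)$. By \eqref{eq:window}, $r\ge h-\varepsilon\ge h/2$. Let $B=\lfloor h/(4L\nu)\rfloor$. By \eqref{eq:octave}, at most $LB\nu\le h/4$ checks per bit have degree below $2^B$. At least $h/4$ checks per bit thus have degree $2^B$ or more, and
\[
\Lambda\ge\frac h4\,2^B\ge\frac h8\,2^{\,h/(4L\nu)}=\frac h8\,2^{\,\delta^2/(512hL\varepsilon)} .\qedhere
\]
\end{proof}

\chapter{Extremality of the BSC and the Price of Robustness}\label{ch:bsc}

We now turn to the other extremal channel. The decoding path no longer consists of erasure channels, and we measure the front by how much soft information it carries.

\section{A Measure of Soft Information}

Put $\sigma(a)=m_1(a)-m_2(a)$. This is nonnegative, and it vanishes exactly on erasure channels.

\begin{lemma}\label{lem:capable}
Let $V$ and $W$ be as in Theorem \ref{thm:bsc}. Then $A:=\gamma_1(m_1(V)-m_1(W))$ is positive, and every channel $z$ satisfies
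\[
H(V\vn z)-H(W\vn z)\ge A\,\sigma(z).
\]
\end{lemma}

\begin{proof}
Let $c_k=\gamma_k(m_k(V)-m_k(W))$. By \eqref{eq:J}, the left side equals $\sum_kc_km_k(z)$, and $\sum_kc_k=0$.

The number $m_k(V)^{1/k}$ does not depend on $k$. The number $m_k(W)^{1/k}$ is strictly increasing in $k$, because $W$ is not a BSC. So the $c_k$ are first positive and then negative, with at most one zero in between. Their partial sums $A_k$ are therefore nonnegative and tend to zero, and $A_1=A>0$. Summation by parts gives
\[
\sum_kc_km_k(z)=\sum_kA_k\bigl(m_k(z)-m_{k+1}(z)\bigr)\ge A\,\sigma(z).\qedhere
\]
\end{proof}

This is a quantitative form of the extremality of the BSC in information combining \cite{SSZ,LHHH}.

\begin{lemma}\label{lem:soft}
For all channels $a,b,a_1,\dots,a_n$:
\begin{itemize}
\item[(i)] $m_1(a\vn b)\le m_1(a)+m_1(b)$;
\item[(ii)] $\sigma(a\vn b)\ge\frac1{16}\sigma(a)\bigl(1-m_1(b)\bigr)$;
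\item[(iii)] if $\sum_im_1(a_i)\le\frac18$, then $\sigma(a_1\vn\cdots\vn a_n)\ge\frac12\sum_i\sigma(a_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $a$ and $b$ be BSCs on which $|\tanh(\xi/2)|$ equals $v$ and $w$, with $v,w<1$. On $a\vn b$ this quantity equals $|v\pm w|/(1\pm vw)$ with probability $(1\pm vw)/2$. Hence
\begin{align*}
1-m_1(a\vn b)&=\frac{(1-v^2)(1-w^2)}{1-v^2w^2},\\
\sigma(a\vn b)&=\frac{(1-v^2)(1-w^2)}2\sum_\pm\frac{(v\pm w)^2}{(1\pm vw)^3}.
\end{align*}
The first formula gives (i). Keeping only the plus term of the second gives (ii).

Since $(1+z)^{-3}\ge1-3z$, half of the last sum is at least $v^2(1-3w^2)+w^2(1-3v^2)$. Using $(1-w^2)(1-3w^2)\ge1-4w^2$, and the same for $v$, we obtain
\begin{equation}\label{eq:bilinear}
\sigma(a\vn b)\ge\sigma(a)\bigl(1-4m_1(b)\bigr)+\sigma(b)\bigl(1-4m_1(a)\bigr).
\end{equation}
Inequalities (i), (ii) and \eqref{eq:bilinear} extend to all channels by continuity and by taking mixtures. Under the hypothesis of (iii), induction with (i) and \eqref{eq:bilinear} gives
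\[
\sigma(a_1\vn\cdots\vn a_n)\ge\Bigl(1-4\sum_im_1(a_i)\Bigr)\sum_i\sigma(a_i).\qedhere
\]
\end{proof}

\section{The Largest Degree}

\begin{proof}[Proof of Theorem \ref{thm:bsc}]
Note that $D\ge2$ and $D\ge\Lambda$. If $W$ is the BEC, the claim follows from Theorem \ref{thm:bec}(b) applied to $V$. So assume $\sigma(W)>0$, and let $x(t),y(t)$ be the decoding path of $W$. Lemmas \ref{lem:capable}, \ref{lem:upper} and \ref{lem:lower} give, for every $t$,
\begin{equation}\label{eq:softthin}
A\;\E\,\sigma\bigl(y(t)^d\bigr)\le U_V(y(t))-U_W(y(t))\le2\varepsilon .
\end{equation}
We shall find $O(L\ln D)$ times at which the left sides add up to at least a positive constant.

\emph{Step 1: the times.} Put
\[
M_p(t)=m_1(x_p(t)),\qquad u_p(t)=\rho_p(M_p(t)),\qquad \alpha_d(t)=\sum_pd_pu_p(t).
\]
These functions are continuous and nondecreasing, and $u_p=m_1(y_p)$. Let $\chi=\sigma(W)/16$ and $I=\lceil\log_2(32D)\rceil$. Let $\mathcal T$ consist of $0$ and, for every $p$, of the following times whenever they exist:
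\begin{itemize}
\item the first time at which $u_p=2^{-i}$, for $1\le i\le I$;
\item the first time at which $1-M_p=(1+\chi)^{-i}$, for each $i\ge0$ with $(1+\chi)^{-i}\ge1/(2D)$.
\end{itemize}
Then $|\mathcal T|\le C_WL\ln D$, where $C_W$ depends only on $W$.

\emph{Step 2: most bits pass through the front.} Call a type $d$ \emph{typical} if $\alpha_d(0)\le1/64$ and $\alpha_d(t)>1/8$ for some $t$. Since $\E\alpha_d(0)=n_1$, the first condition fails with probability at most $128\varepsilon/(1-h)$, by \eqref{eq:n1}.

If the second condition fails, Lemma \ref{lem:soft}(i) gives $m_k(y(t)^d)\le1/8$ for all $k$ and $t$. By \eqref{eq:J}, $H(W\vn y(t)^d)\ge7h/8$ for all $t$. As the ensemble is $\varepsilon$-good for $W$, this has probability at most $8\varepsilon/(7h)$. For small $\varepsilon_0$, a type is thus typical with probability at least $1/2$.

\emph{Step 3: progress at the chosen times.} Fix a typical $d$. Let $t^*$ be the first time at which $\alpha_d=1/8$, and let $0=t_0<\dots<t_n$ be the points of $\mathcal T$ in $[0,t^*]$. No level $2^{-i}$ with $1\le i\le I$ is first reached in $(t_n,t^*]$. Hence $u_p(t^*)\le2u_p(t_n)+2^{-I}$ for all $p$, and so $1/8\le2\alpha_d(t_n)+1/32$. It follows that
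\begin{equation}\label{eq:progress}
\alpha_d(t_n)-\alpha_d(0)\ge\tfrac3{64}-\tfrac1{64}=\tfrac1{32}.
\end{equation}

\emph{Step 4: recent progress is soft.} We claim that, if $d_p\ge1$ and $1\le j\le n$,
\begin{equation}\label{eq:recent}
\sigma(y_p(t_j))\ge\sigma(W)\bigl(u_p(t_j)-u_p(t_{j-1})\bigr).
\end{equation}
By (F1), the left side equals $u_p(t_j)-\rho_p(m_2(x_p(t_j)))$.

Suppose $t_j\le1$. Then $x_p(t_j)=t_jW+(1-t_j)\Delta_0$. So $m_2(x_p(t_j))=\kappa M_p(t_j)$, where $\kappa=m_2(W)/m_1(W)\le1-\sigma(W)$. The convexity of $\rho_p$ gives
\[
\sigma(y_p(t_j))\ge(1-\kappa)\bigl(u_p(t_j)-u_p(0)\bigr),
\]
which implies \eqref{eq:recent}.

Suppose $t_j>1$. At time $t_j$ we have $1-D(1-M_p)\le u_p\le1/8$, so $1-M_p(t_j)>1/(2D)$. No power of $1+\chi$ can then lie strictly between $1-M_p(t_j)$ and $1-M_p(t_{j-1})$, by the choice of $\mathcal T$. Therefore
\[
1-M_p(t_{j-1})\le(1+\chi)\bigl(1-M_p(t_j)\bigr).
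\]
Also, $x_p(t_j)=W\vn z$ for a channel $z$, and $m_1(z)\le M_p(t_j)$. Lemma \ref{lem:soft}(ii) gives
\[
m_2(x_p(t_j))\le M_p(t_j)-\chi\bigl(1-M_p(t_j)\bigr)\le M_p(t_{j-1}).
\]
So $\sigma(y_p(t_j))\ge u_p(t_j)-u_p(t_{j-1})$, and \eqref{eq:recent} holds again.

\emph{Step 5: summation.} At the times $t_j$ we have $\alpha_d\le1/8$, so Lemma \ref{lem:soft}(iii) applies. With \eqref{eq:recent} and \eqref{eq:progress}, every typical $d$ satisfies
\[
\sum_{t\in\mathcal T}\sigma\bigl(y(t)^d\bigr)\ge\frac12\sum_{j=1}^n\sum_pd_p\,\sigma(y_p(t_j))\ge\frac{\sigma(W)}{64}.
\]
Average over $d$ and use \eqref{eq:softthin}. This gives $A\sigma(W)/128\le2\varepsilon\,C_WL\ln D$.
\end{proof}

\chapter{An Ensemble That Meets the Bounds}\label{ch:direct}

Inequality \eqref{eq:octave} suggests giving every scale of degree the same share of the nodes. This means making the edge degree distributions uniform. The sums in \eqref{eq:J} then telescope, and only the entropy of the channel matters. Related geometric distributions were used for the BEC by Pfister and Sason \cite{PS}, who call them self-matched.

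\section{Two Information Combining Inequalities}

Fix the integers $a=\lceil4/h\rceil$ and $s=\lceil50/(1-h)^2\rceil$.

\begin{lemma}\label{lem:ends}
Let $x,y,W$ be channels with $H(x)\le h$ and $H(W)\le h$. Then
\begin{itemize}
\item[(i)] $s\bigl(H(x^{\cn3})-H(x^{\cn2})\bigr)\ge H(x^{\cn2})$;
\item[(ii)] $H(W\vn y^{\vn a})\le h\,H(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put
\[
g_j=H(x^{\cn(j+1)})-H(x^{\cn j})=\sum_k\gamma_k(1-m_k(x))\,m_k(x)^j .
\]
Then $g_0=H(x)$, and we may assume $g_0>0$. Let $b$ be the BSC with $H(b)=g_0$, and let $m=m_1(b)\ge1-g_0$. Since $1-\gamma_1>1/4$,
\[
g_0=\sum_k\gamma_k(1-m^k)\ge(1-m)\bigl(1+(1-\gamma_1)m\bigr)\ge(1-m)\Bigl(1+\frac{1-g_0}4\Bigr).
\]
By (F6), (F2) and (F5),
\[
g_1\ge g_0-H(b\vn b)\ge g_0-Z(b)^2=g_0-(1-m)\ge\frac{g_0(1-g_0)}5 .
\]
Cauchy--Schwarz gives $g_2\ge g_1^2/g_0\ge g_0(1-h)^2/25$. So $sg_2\ge2g_0\ge g_0+g_1$, which is (i).

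(ii) Let $\eta=H(y)$. If $\eta\le1/2$, then (F5) gives
\[
H(W\vn y^{\vn a})\le\eta^{a/2}\le\eta\,2^{1-2/h}\le h\eta .
\]
Let $\eta>1/2$. Put $z_i=W\vn y^{\vn i}$ and $f_i=H(z_i)$, and assume $f_a>0$. By Jensen's inequality and (F5), $1-m_k(z_i)\ge1-m_1(z_i)\ge Z(z_i)^2\ge f_i^2$. So \eqref{eq:J} gives $f_i-f_{i+1}\ge f_i^2(1-\eta)$, and hence $1/f_{i+1}\ge1/f_i+1-\eta$. Therefore
\[
\frac1{f_a}\ge\frac1h+a(1-\eta)\ge\frac1h+\frac{1-\eta}{h\eta}=\frac1{h\eta}.\qedhere
\]
\end{proof}

\section{The Construction}

\begin{proof}[Proof of Theorem \ref{thm:direct}]
Let $\theta=h+\varepsilon/2$. For an integer $M\ge3$, put $S=s+M-2$ and $K=\lceil\theta S\rceil$. Take the standard ensemble with edge degree distributions
\[
\lambda(z)=\frac1K\sum_{j=a}^{a+K-1}z^j,\qquad
\rho(z)=\frac1S\Bigl(sz^2+\sum_{j=2}^{M-1}z^j\Bigr).
\]
That is, $\Pr\{d=j\}$ is proportional to $1/j$ for $a<j\le a+K$. The implied constants below depend only on $h$.

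\emph{Rate.} Since $S\ge M$ and $K\ge hM$, for large $M$ we have
\[
r=\frac{\int_0^1\rho}{\int_0^1\lambda}
\le\Bigl(\theta+\frac1M\Bigr)\frac{\ln M+s/3}{\ln M-\ln((a+1)/h)}
=\theta+O\Bigl(\frac1{\ln M}\Bigr).
\]
So $r\le h+\varepsilon$ for $M=\lceil e^{C_1/\varepsilon}\rceil$ with a suitable $C_1=C_1(h)$.

\emph{Progress.} Let $H(W)\le h$, and put $\eta_\ell=H(y^\ell)$. This sequence is nonincreasing. Here $y^0=\Delta_0$, so $x^{\ell+1}=X^W(y^\ell)$ holds for all $\ell\ge0$. Fix $\ell$, and write $x=x^{\ell+1}$, $y=y^\ell$ and $y'=y^{\ell+1}$. Note that $H(x)\le h$.

The first expression in \eqref{eq:J} telescopes at the bits, and the second at the checks. With Lemma \ref{lem:ends},
\begin{align*}
K\,J(x,y)&=H(W\vn y^{\vn a})-H(W\vn y^{\vn(a+K)})\le h\eta_\ell,\\
S\,J(x,y')&=s\bigl(H(x^{\cn3})-H(x^{\cn2})\bigr)+H(x^{\cn M})-H(x^{\cn2})\\
&\ge H(x^{\cn M})\ge\eta_{\ell+1}.
\end{align*}
Subtracting, and using the third expression in \eqref{eq:J}, we obtain
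\begin{equation}\label{eq:step}
\eta_{\ell+1}-\frac h\theta\,\eta_\ell\le S\sum_k\gamma_k\bigl(1-m_k(x)\bigr)\bigl(m_k(y')-m_k(y)\bigr).
\end{equation}

For $m\in[0,1]$ we have $(1-m)(1+S\rho(m))\le s+2$. Also $m_k(y')=\rho(m_k(x))\ge m_k(y)$. The right side of \eqref{eq:step} is therefore at most
\[
(s+2)\sum_k\gamma_k\frac{Sm_k(y')-Sm_k(y)}{1+Sm_k(y')}
\le(s+2)\sum_k\gamma_k\ln\frac{1+Sm_k(y')}{1+Sm_k(y)} .
\]
Summing over $0\le\ell<n$ gives
\[
\Bigl(1-\frac h\theta\Bigr)\sum_{\ell=1}^n\eta_\ell\le1+(s+2)\ln(1+S)=O(1/\varepsilon).
\]
Since $1-h/\theta\ge\varepsilon/2$, we conclude that $\eta_n=O(1/(\varepsilon^2n))$.

\emph{Termination.} By (F5), $Z(y^\ell)\le\sqrt{\eta_\ell}\le h/2$ after $O(1/\varepsilon^2)$ iterations. From then on,
\[
Z(y^{\ell+1})\le M\,Z(x^{\ell+1})\le\frac MK\cdot\frac{Z(y^\ell)^a}{1-Z(y^\ell)}
\le\frac2h\,Z(y^\ell)^a\le Z(y^\ell)^2 .
\]
As $P_W(y^\ell)\le H(y^\ell)\le Z(y^\ell)$, the theorem follows.
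\end{proof}

\chapter{Conclusions}

For the ensembles studied here, a design for the BEC alone needs about $1/\varepsilon$ iterations and $\log(1/\varepsilon)$ edges per bit. Asking it to serve one more channel of the same capacity raises the first figure to $\Theta(1/\varepsilon^2)$. Without coupling, it raises the second to $\exp(\Theta(1/\varepsilon))$. Serving all channels of that capacity costs nothing more in order.

Theorem \ref{thm:bec}(b) also shows that long coupled structures are necessary. If the density is polynomial in $1/\varepsilon$, a universal ensemble needs $\Omega\bigl(1/(\varepsilon\log(1/\varepsilon))\bigr)$ sections, however they are sized, connected or terminated.

The results have the following limits. They concern density evolution, so the block length tends to infinity first. The constants in the lower bounds are small, and we have not optimized them. Checks with prescribed sockets in several sections, as in protograph ensembles, are not covered, because the potential uses one convex function $\rho_p$ for each section. Punctured bits are not covered either. The iteration bound is proved only for pairs that contain the BEC, and the trade-off between sections and degrees is shown to be tight only for $L=1$. The main question we leave open is whether the $1/\varepsilon^2$ law holds for every sparse graph.

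\end{document}
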